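# Integrability and chaos in Hamiltonian impact systems with a general wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two uncoupled oscillators that reflect from a straight wall perpendicular to one of their axes form a Liouville integrable impact system. Here a converse is established. For analytic single-well potentials that are both hardening or both softening, with the minimum inside the domain, every other analytic wall produces horseshoes. For more general anharmonic potentials the same holds apart from an explicit family of exceptional walls, and these admit no second analytic integral. For slanted walls, horseshoes exist at almost every energy at which impacting and non-impacting tori coexist. The wall deformation need not be small. The horseshoes arise from resonant periodic orbits that graze the wall twice. The results are applied to the Duffing-center system.

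## 1 Introduction

A basic question about a family of Hamiltonian systems is which members are integrable and which are chaotic. In a Hamiltonian impact system (HIS) a particle moves in a potential and reflects elastically from a wall, and the question becomes a counterpart of the Birkhoff conjecture for billiards. Integrable examples are found by matching the wall to a symmetry of the potential. The difficulty is to show that there are no others.

Pnueli and Rom-Kedar [1] studied separable potentials in a domain bounded by one wall. They proved that the system is Liouville integrable when the wall is perpendicular to an axis and, using [2], that it is near integrable when the wall is nearly perpendicular. For general walls they located the impacting and tangent zones, but did not prove non-integrability, and they posed the classification of Liouville integrable HIS as an open problem. Their later paper [3] bounds the width of the band of tangent orbits in the near-integrable case and explores its interior numerically. We know of no earlier proof of chaos in this class.

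Here the integrability theorem of [1] is completed to a dichotomy: apart from explicit exceptions, which are absent for large classes of potentials, the wall is either perpendicular or produces horseshoes. For slanted walls chaos is obtained at almost every energy of a range that is not small. The proof takes place next to the last torus that does not cross the wall. It needs neither a separatrix nor an iso-energy twist condition, only a frequency ratio that varies along the family of such tori.

The closest dichotomies concern Kepler billiards at high energy [4] and two-centre billiards [5]. Both rely on singularities of the potential, which are absent here. Hyperbolicity for linear potentials in a wedge is due to Wojtkowski [6]. The square-root singularity at grazing goes back to Nordmark [7], and Lemma 3.1 below is an elementary form of the geometry of glancing hypersurfaces of Melrose [8]. Kryzhevich [9] found horseshoes near grazing periodic solutions of forced oscillators, under inequalities on the monodromy matrix. Our orbits are constructed by the contraction argument of the anti-integrable limit [10, 11], which Bolotin [12] applied to billiards with small scatterers. The new ingredients are the doubly tangent resonant orbit and the proof that such orbits are abundant.

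Section 2 states the results. Section 3 describes impacts near a tangent torus and Section 4 constructs the horseshoes. Section 5 treats analytic walls, and Section 6 lists what remains open.

## 2 Setup and main results

Consider the Hamiltonian and the billiard domain

$$H=H_1+H_2,\qquad H_i=\tfrac12p_i^2+V_i(q_i),\qquad D=\{g\ge0\},\qquad g=q_1-Q(q_2),\tag{1}$$

with elastic reflection at the wall $g=0$. The functions $V_1,V_2,Q$ are $C^\infty$. Each $V_i$ tends to $+\infty$ at $\pm\infty$ and has finitely many critical points, all non-degenerate. This is the general wall system of [1] without the coupling term $\epsilon_rV_r$, and with the wall parameter absorbed into $Q$. The wall is *perpendicular* if $Q$ is constant. We write

$$V^w(q_2)=V_1(Q(q_2))+V_2(q_2)$$

for the potential along the wall.

A *regular leaf* of the smooth flow is the product of a closed orbit of $H_1$ and a closed orbit of $H_2$. Let $T_1(H_1)$ and $T_2(H_2)$ be their periods. Let $a(H_1)$ be the least value of $q_1$ on the leaf, and $M(H_2)$ the greatest value of $Q(q_2)$. Set

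$$\rho=T_1/T_2,\qquad \delta=M-a .$$

The leaf lies inside $D$ if $\delta<0$. If $\delta=0$ it touches the wall without crossing it and is a *tangent boundary leaf* in the terminology of [1].

**Definition 2.1.** A *horseshoe* is a compact hyperbolic invariant set of an iterate of the impact map, on which that iterate is conjugate to the full shift on two symbols, and whose orbits have only transverse impacts. An energy is *chaotic* if its energy surface contains a horseshoe.

At a chaotic energy the flow has positive topological entropy. The impact map is smooth near a horseshoe, and hyperbolic sets persist under $C^1$-small perturbations [13, Theorem 18.2.1]. So the set of chaotic energies is open, and each horseshoe survives a small coupling $\epsilon_rV_r$.

### 2.1 The main example: the Duffing-center Hamiltonian

The example of [1] is

$$V_1=\tfrac14(q_1-q_{1s})^4-\tfrac12(q_1-q_{1s})^2,\qquad V_2=\tfrac12\omega^2(q_2-q_{2c})^2,\qquad Q=q_2\cot\alpha ,\tag{2}$$

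with $0<\alpha<\pi/2$. Its critical points lie inside $D$ when $q_{1s}-q_{2c}\cot\alpha>1$. Impacts begin at the energy $H^{tmin}_{min}=\min V^w$. Three further critical energies are

$$H^{1,\pm}=V^w\big((q_{1s}\pm1)\tan\alpha\big),\qquad H^{1,0}=V^w(q_{1s}\tan\alpha).$$

### 2.2 Main results

In Theorems 1–4 the functions $V_1,V_2,Q$ are real analytic. Let $q_{2c}$ be a local minimizer of $V_2$, and put $q_1^w=Q(q_{2c})$. We assume that the horizontal normal mode reaches the wall at a regular turning point:

**[W]** $V_1'(q_1^w)<0$, and the orbit of $H_1$ through $(q_1^w,0)$ is closed.

For single-well potentials, [W] says only that the minimum of $V_1+V_2$ is inside $D$. Under [W], $T_1$ refers to the orbits near this closed orbit and $T_2$ to the small oscillations about $q_{2c}$.

**Definition 2.2.** A non-perpendicular wall is *exceptional* in either of two cases:

1. $Q$ has a local maximum at $q_{2c}$, and $T_2$ is constant.
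2. $Q$ has no local maximum at $q_{2c}$, and the following function is constant near $q_{2c}$:

$$\frac{T_1\big(V_1(Q(q_2))\big)}{T_2\big(V_2(q_2)\big)}.\tag{3}$$

**Theorem 1.** *Assume [W]. If the wall is neither perpendicular nor exceptional, the chaotic energies are open and dense in an interval with endpoint $V^w(q_{2c})$. Moreover:*

*(a) If $T_1$ and $T_2$ are both strictly decreasing, or both strictly increasing, no wall is exceptional. The system then has a horseshoe if and only if the wall is not perpendicular.*

*(b) If $T_2$ is not constant, at most two exceptional walls pass through the point $(q_1^w,q_{2c})$.*

For instance, let $V_i=q_i^2/2+q_i^4/4$. Among all analytic walls with the origin inside $D$, the perpendicular ones are Liouville integrable by [1], and all the others have horseshoes. Some exceptions are unavoidable in general, since the isotropic harmonic oscillator is integrable with every straight wall.

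For monotone walls, and in particular for slanted ones, much more is true.

**Theorem 2.** *Let each $V_i$ have a single critical point, let the minimum of $V_1+V_2$ be inside $D$, and let $Q'\ne0$ everywhere. Assume that the wall is not exceptional; this is automatic if the iso-energy twist $\partial\rho/\partial H_2|_H$ is non-zero on all regular leaves, as in condition [N] of [1]. Then almost every energy whose surface contains both impacting and non-impacting leaves is chaotic.*

**Theorem 3.** *For the Duffing-center system (2) with $q_{1s}-q_{2c}\cot\alpha>1$, almost every energy between $H^{tmin}_{min}$ and $H^{1,-}$, and almost every energy between $H^{1,0}$ and $H^{1,+}$, is chaotic.*

When $q_{1s}>1$ we have $H^{1,-}\to\infty$ as $\alpha\to\pi/2$. So an arbitrarily small tilt puts horseshoes into the near-integrable regime of [1], over an arbitrarily long range of energies.

The exceptional walls are covered by a weaker conclusion.

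**Theorem 4.** *Assume [W], and that $T_1$ and $T_2$ are not both constant. There is a function independent of $H$, analytic on a neighborhood of $D\times\mathbb R^2$ and conserved by the flow and by the impacts, if and only if the wall is perpendicular.*

Theorems 1–3 follow from a local result that does not need analyticity.

**Definition 2.3.** A *tangent arc* is a smooth family of regular tangent boundary leaves, labelled by $H_2$ in an open interval, with the following properties.

- **[A1]** On each closed orbit of $H_2$, the function $M-Q(q_2(t))$ has $K\in\{1,2\}$ zeros. They depend smoothly on $H_2$ and have a fixed order $2k$, with $k=1$ if $K=1$.
- **[A2]** The energy $h=H_2+V_1(M(H_2))$ has non-zero derivative. The leaves are then labelled by $h$ in an interval $I$.
- **[A3]** The frequency ratio $\rho_0(h)$ of these leaves has non-zero derivative.
- **[A4]** If $K=2$, let $\xi(h)T_2$ be the time between the two zeros. For no integer $m$ is $m\rho_0-\xi$ an integer throughout a subinterval of $I$.

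**Theorem 5.** *For a tangent arc, the chaotic energies are open and dense in $I$. If $K=1$, they have full measure in $I$. For a residual set of $h\in I$, of full measure if $K=1$, every neighborhood of the tangent boundary leaf contains a horseshoe of energy $h$.*

## 3 Impacts near a tangent boundary leaf

Fix a tangent arc and a compact interval $I_0\subset I$. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on the system and on $I_0$. Since $V_1(a)=H_1$, on the arc we have

$$\lambda:=\frac{\partial\delta}{\partial H_1}\Big|_{H=h}=-\frac{1+V_1'(a)M'}{V_1'(a)}\ne0$$

by [A2]. So the nearby leaves are labelled by $(h,\delta)$.

Let $x\in\mathbb R/\mathbb Z$ be the phase of the second oscillator, with $\dot x=1/T_2$. Divide each orbit of the smooth flow into *passages* $|t|\le T_1/2$, centered at the instants when $q_1=a$. The *phase of a passage* is the value of $x$ at its center. Consecutive phases differ by $\rho$. Let $\xi_i$, $1\le i\le K$, be the phases of the zeros in [A1].

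### 3.1 The impact rule

**Lemma 3.1.** *Near each $\xi_i$ there is a coordinate $Y=Y_i(x;h,\delta)$, smooth in all variables and vanishing at $\xi_i$, with $\partial_xY>0$. After replacing $(x,\rho,Y)$ by $(-x,-\rho,-Y)$ if necessary, the following holds for small $\delta$.*

*(i) A passage reaches the wall if and only if $Y_i^{2k}\le\delta$ for some $i$.*

*(ii) The transverse impacts near the $i$-th contact point are parametrized by the small pairs $Y^-<Y^+$. The incoming and outgoing smooth orbits have coordinates $(Y^-,\delta^-)$ and $(Y^+,\delta^+)$, where*

$$\delta^\pm=(Y^\pm)^{2k}+\nu^\pm\cdot(Y^+-Y^-)^2 .\tag{4}$$

*Here $\nu^\pm$ are positive smooth functions of $(h,Y^-,Y^+)$, defined for all small $Y^\pm$.*

*Proof.* Put $\chi(t)=q_1(t)-a$, and let $\psi$ be $M-Q(q_2)$ as a function of the phase. Along a passage with phase $x$,

$$g=\chi(t)+\psi(x+t/T_2)-\delta .\tag{5}$$

Both $\chi$ and $\psi$ are non-negative. The first vanishes only at $t=0$, where $\chi''=-V_1'(a)>0$. The second vanishes only at the $\xi_i$, to order $2k$. So for small $\delta$ the wall can be reached only near the points $(x,t)=(\xi_i,0)$, and there $g_{tt}>0$.

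Let $t^*(x)$ be the local minimizer of $g$ in $t$, and let $\phi(x)-\delta$ be the minimal value. Both are smooth. Taking $t=0$ gives $\phi\le\psi$. On the other hand,

$$\chi(t)+\psi(x+t/T_2)\ge c\,t^{2k}+c\,(x-\xi_i+t/T_2)^{2k}\ge c'(x-\xi_i)^{2k}.$$

Thus $\phi$ vanishes at $\xi_i$ to order exactly $2k$, and $\phi=Y^{2k}$ for a smooth coordinate $Y$. This proves (i).

Let $r=\dot g=p\cdot\nabla g$. Since $g_{tt}>0$, the functions $(Y,\delta,r)$ are local coordinates on the energy surface, and

$$g=Y^{2k}+\nu r^2-\delta$$

with $\nu$ smooth and positive. The wall is therefore a surface with coordinates $(Y,r)$, on which $\delta=Y^{2k}+\nu r^2$. Reflection reverses $r$ and fixes the curve $r=0$. Hence an outgoing state $(Y^+,r)$, $r>0$, comes from an incoming state $(Y^-,-r)$ with $Y^+-Y^-=\beta r$, where $\beta$ is smooth.

To find $\beta$ at $r=0$, compute $\delta^+-\delta^-$ to first order in $r$ in two ways. The equation of the wall gives $2kY^{2k-1}\beta r$. The reflection changes $p_1$ by $2r/(1+Q'^2)$, which gives $2\lambda p_1r/(1+Q'^2)$. On $r=0$, by (5),

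$$p_1=\chi'(t^*)=-\phi'(x)/T_2=-2kY^{2k-1}\,\partial_xY/T_2 .$$

It follows that

$$\beta|_{r=0}=-\frac{2\lambda\,\partial_xY}{T_2(1+Q'^2)}$$

for $Y\neq0$, and by continuity also for $Y=0$.

So $\beta$ is non-zero and has the same sign at all contact points. Reversing $x$ and $Y$ if necessary makes it positive. Then $(Y^-,Y^+)$ are coordinates on the wall surface and $r=(Y^+-Y^-)/\beta$. This gives (ii). ∎

### 3.2 Holes and their edges

For $\delta>0$ call $\zeta=\delta^{1/2k}$ the *level* of the leaf. Let $x=X_i(h,\delta,Y)$ be the inverse of $Y_i$, and set $e_i(h,\zeta)=X_i(h,\zeta^{2k},\zeta)$. The functions $e_i$ and $\rho$ are smooth in $(h,\zeta)$ across $\zeta=0$, and

$$e_i=\xi_i(h)+w_i(h)\zeta+O(\zeta^2),\qquad \rho=\rho_0(h)+O(\zeta^2),\tag{6}$$

where $w_i>0$ and $\xi_i(h)$ is the contact phase on the arc.

By Lemma 3.1(i), a passage on level $\zeta$ reaches the wall exactly when its phase lies in one of the *holes*

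$$[\,e_i(h,-\zeta),\ e_i(h,\zeta)\,].$$

The next lemma says that an impact near a right edge raises the level and an impact near a left edge lowers it. In both cases the orbit arrives and departs almost on the edge.

**Lemma 3.2.** *Let $\zeta_0,\theta>0$ be small, $\sigma=\zeta_0^{2k-1}$ and $\varepsilon=\pm1$. On the square $|\zeta^\pm-\zeta_0|\le\theta\sigma$ there are smooth functions $R^\pm(\zeta^-,\zeta^+)$ with*

$$|\nabla R^\pm|\le C\theta,\qquad |R^\pm|\le C\theta\,|\zeta^+-\zeta^-|\tag{7}$$

*and the following property. Whenever $\varepsilon(\zeta^+-\zeta^-)>0$, there is a transverse impact in the $i$-th hole whose incoming and outgoing orbits have levels $\zeta^\pm$ and phases*

$$x^\pm=e_i(h,\varepsilon\zeta^\pm)+R^\pm .$$

*The pairs $(\zeta^-,\zeta^+)$ are local coordinates on the set of impacts.*

*Proof.* Put $y^\pm=\varepsilon Y^\pm$ and $d=y^+-y^-$, and work on the square $|y^\pm-\zeta_0|\le2\theta\sigma$. By (4),

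$$\zeta^\pm=y^\pm\Big(1+\nu^\pm d^2/(y^\pm)^{2k}\Big)^{1/2k}.$$

Since $|d|\le4\theta\sigma$ and $y^\pm\asymp\zeta_0$, the difference $\zeta^\pm-y^\pm$ is $O(d^2/\sigma)$ and has gradient $O(\theta)$.

Thus the map $(y^-,y^+)\mapsto(\zeta^-,\zeta^+)$ is $C^1$-close to the identity and fixes the diagonal. It is invertible over the smaller square, and $\zeta^+-\zeta^-=d\,(1+O(\theta))$. In particular, $Y^+>Y^-$ if and only if $\varepsilon(\zeta^+-\zeta^-)>0$.

Finally,

$$R^\pm=X_i(h,\delta^\pm,\varepsilon y^\pm)-X_i(h,\delta^\pm,\varepsilon\zeta^\pm)$$

is the product of $\zeta^\pm-y^\pm$ and a function with bounded $C^1$ norm. It has gradient $O(\theta)$ and vanishes on the diagonal, which gives (7). ∎

## 4 Horseshoes near doubly tangent orbits

### 4.1 Unfolding a doubly tangent orbit

**Definition 4.1.** Let $h_0\in I_0$ and $\zeta_0>0$, and let $\rho(h_0,\zeta_0)=P/N$ in lowest terms. A periodic orbit of the rotation $x\mapsto x+P/N$ is *doubly tangent*, with *delay* $m$ and *clearance* $\kappa>0$, if:

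- it passes through the right edge of a hole $i$;
- $m$ steps later, with $0<m<N$, it passes through the left edge of a hole $i'$, where $i'=i$ is allowed;
- its other points are at distance at least $\kappa/N$ from all holes.

The points of such an orbit are spaced by $1/N$, and none is interior to a hole. So no hole is longer than $1/N$, and $N\zeta_0\le C$.

**Proposition 4.2.** *There is $\mu>0$, and for each $\kappa>0$ there is $c_\kappa>0$, with the following property. Suppose a doubly tangent orbit has clearance $\kappa$ and $m\zeta_0\le\mu$. Then, for one choice of the sign, every energy with*

$$0<\pm(h-h_0)<c_\kappa\,\zeta_0^{2k-1}/N$$

*has a horseshoe on the levels $0<\zeta<2\zeta_0$.*

*Proof.* The orbits will alternate between two kinds of impact-free flights.

- A *short* flight goes from the right edge of hole $i$ to the left edge of hole $i'$ in $m$ steps.
- A *long* flight returns in $jN-m$ steps, where $j$ takes one of two values.

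By Lemma 3.2 the flights can be joined if the short one lies on a slightly higher level than both long ones.

*Step 1: the levels of the flights.* Define

$$F=e_i(h,\zeta)+m\rho-e_{i'}(h,-\zeta)-l,\qquad G=N\rho-P,$$

with the integer $l$ chosen so that $F(h_0,\zeta_0)=0$. A short flight from edge to edge exists where $F=0$. A long one exists where $\Phi_j:=jG-F=0$.

Use $s=N(h-h_0)$ in place of $h$. At the base point, (6) gives

$$F_\zeta=w_i+w_{i'}+O(m\zeta_0),\qquad F_s=O(m/N),$$

$$G_\zeta=O(N\zeta_0),\qquad G_s=\rho_0'+O(\zeta_0).$$

Hence

$$F_\zeta G_s-F_sG_\zeta=(w_i+w_{i'})\rho_0'+O(m\zeta_0).$$

Fix $\mu$ so small that $F_\zeta\ge c$ and, by [A3], this determinant is at least $c$ in modulus.

All first derivatives of $F$ and $G$ in $(s,\zeta)$ are $O(1)$, and all second derivatives are $O(N)$. Put $\sigma=\zeta_0^{2k-1}\le C/N$. On the box $|s|,|\zeta-\zeta_0|\le\theta\sigma$ the first derivatives therefore vary by $O(\theta)$. Below, $\theta$ is a small constant depending on $\kappa$, and $0<|s|<\theta^2\sigma$. We take $c_\kappa=\theta^2$.

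Let $\gamma=G_\zeta/F_\zeta$ at the base point. Set $\mathcal J=\{1,2\}$ if $\gamma\le1/4$, and $\mathcal J=\{6,7\}$ otherwise. For the two values $j\in\mathcal J$, the numbers $1-j\gamma$ have the same sign and modulus at least $1/2$. Also

$$\partial_\zeta\Phi_j=-F_\zeta(1-j\gamma)+O(\theta).$$

So at fixed $s$ the functions $F$ and $\Phi_j$ have unique zeros $\zeta_*$ and $\zeta^{(j)}$ in the box, at distance $O(|s|)$ from $\zeta_0$.

Let $v=G(h,\zeta_*)$. By the bound on the determinant, $|v|\asymp|s|$ and $v$ changes sign with $s$. Since $\Phi_j(h,\zeta_*)=jv$,

$$\zeta^{(j)}-\zeta_*=\frac{jv}{F_\zeta(1-j\gamma)}\,\big(1+O(\theta)\big).$$

Choose the sign of $s$ that makes this negative for both $j$. As $jG=F$ at $\zeta^{(j)}$ and $F_\zeta\ge c$, we obtain

$$c|s|\le\zeta_*-\zeta^{(j)}\le C|s|,\qquad G(h,\zeta^{(j)})\le-c|s| .\tag{8}$$

*Step 2: joining the flights.* Take any sequence $(j_n)\in\mathcal J^{\mathbb Z}$. Let flight $2n$ be short, with $f_{2n}=F$ and $\bar z_{2n}=\zeta_*$. Let flight $2n+1$ be long, with $f_{2n+1}=\Phi_{j_n}$ and $\bar z_{2n+1}=\zeta^{(j_n)}$.

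We seek the true levels $z_n$ of the flights. By Lemma 3.2, the departure and arrival phases of flight $n$ match if

$$f_n(z_n)+R^+(z_{n-1},z_n)-R^-(z_n,z_{n+1})=0 .\tag{9}$$

Here $R^+$ belongs to the edge of departure and $R^-$ to the edge of arrival.

Write (9) as $z_n=f_n^{-1}(R^--R^+)$ on the set of sequences with $\sup_n|z_n-\bar z_n|\le|s|$. We have $|f_n'|\ge c$, and $|R^\pm|\le C\theta|s|$ by (7) and (8). So the right side maps this set into itself, with Lipschitz constant $O(\theta)$ in the supremum norm. There is therefore a unique solution, and

$$|z_n-\bar z_n|\le C\theta|s| .\tag{10}$$

By (8) and (10), the level rises at every impact on the right edge and falls at every impact on the left edge. Lemma 3.2 then shows that consecutive flights are joined by transverse impacts.

*Step 3: there are no other impacts.* In the first and last passages of a flight, $g$ is strictly convex in $t$ near the contact point. So the flight meets the wall there only at its own endpoints. It remains to show that the intermediate phases avoid the holes.

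A flight has at most $7N$ steps, and $G=O(|s|)$ on its level. Its phases therefore differ from those of the doubly tangent orbit by $O(|s|)$. The holes also move by $O(|s|)$. Since $|s|\le C\theta^2/N$, every phase that corresponds to a point with clearance $\kappa/N$ avoids the holes. This covers all intermediate phases of a short flight.

For a long flight on the level $z$, the remaining steps are $nN$ and $nN-m$, with $1\le n\le j-1$. Modulo one, their phases are

$$e_{i'}(h,-z)+R^++nG\qquad\text{and}\qquad e_i(h,z)+R^--(j-n)G .$$

By (8) and (10) we have $G\le-c|s|$, whereas $|R^\pm|\le C\theta|s|$. So the first phase lies just to the left of a left edge, and the second just to the right of a right edge. Both avoid the holes. Each solution of (9) is thus a trajectory of the HIS.

*Step 4: hyperbolicity.* By the contraction estimate, $z_n$ depends exponentially weakly on distant symbols. Hence the solution depends continuously on $(j_n)$. Different sequences give different trajectories, because $j_n$ is determined by the number of steps in a flight. The impacts $(z_{-1},z_0)$ therefore form a compact set on which the second iterate of the impact map is conjugate to the shift on $\mathcal J^{\mathbb Z}$.

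Near these trajectories the impact map is $(z_{n-1},z_n)\mapsto(z_n,z_{n+1})$, subject to (9). Linearizing (9) gives, for small $\theta$,

$$|dz_n|\le\tfrac14\max\big(|dz_{n-1}|,|dz_{n+1}|\big).$$

So the cone $|dz_n|\ge|dz_{n-1}|$ is strictly invariant and is expanded by at least $4$ in the maximum norm. The complementary cone has the same properties in backward time. The set is hyperbolic. ∎

### 4.2 Proof of Theorem 5

We show that the energy intervals of Proposition 4.2 accumulate everywhere in $I_0$, with $\zeta_0\to0$.

**One contact point.** Here $k=1$. By (6) and [A3], the map

$$(h,\zeta)\mapsto\big(\rho,\ e_1(h,\zeta)-e_1(h,-\zeta)\big)$$

is a diffeomorphism near $I_0\times\{0\}$. So for each reduced fraction $P/N$ in the range of $\rho_0$, with $N$ large, there is $(h_0,\zeta_0)$ at which $\rho=P/N$ and the hole has length $1/N$. It satisfies

$$\zeta_0\asymp1/N,\qquad \rho_0(h_0)=P/N+O(N^{-2}).$$

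The orbit of the right edge is doubly tangent with clearance $1$. Its delay is determined by $mP\equiv-1\pmod N$.

Let $h$ be interior to $I_0$, with $\rho_0(h)$ irrational. There are infinitely many reduced fractions $l/m$ with $|\rho_0(h)-l/m|<m^{-2}$. Fix a large integer $L$. Choose $N\in[Lm,(L+1)m)$ with $lN\equiv1\pmod m$, and set $P=(lN-1)/m$. Then

$$mP-lN=-1,\qquad P/N=l/m-1/(mN).$$

The corresponding orbit has delay $m$, and $m\zeta_0\le C/L\le\mu$. Also $|h_0-h|\le Cm^{-2}$.

Proposition 4.2 now gives an interval of chaotic energies, of length at least $c\,m^{-2}$, within distance $Cm^{-2}$ of $h$. Letting $m\to\infty$ shows that $h$ is not a density point of the set of non-chaotic energies. Only countably many $h$ have rational $\rho_0(h)$. By the Lebesgue density theorem, the non-chaotic energies have measure zero.

**Two contact points.** Use $\rho$ as the parameter along the arc. Write $\xi(\rho)=\xi_2-\xi_1$, and let $|\xi'|\le C_0$. Take any parameter interval. By [A4] we can shrink it so that $m\rho-\xi(\rho)$ is never an integer on it when $|m|\le C_0+1$.

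For large $m$ this function varies by more than $1$, so it is an integer at some interior point $\rho_*$. Among all $m$ with $m\rho_*-\xi(\rho_*)\in\mathbb Z$, choose one that minimizes $|\eta|$, where

$$\eta=m-\xi'(\rho_*).$$

Since $|m|>C_0+1$, the number $\eta$ is non-zero and has the sign of $m$. Exchanging the labels of the holes, we may assume that both are positive. If $\rho_*$ is rational with denominator $N_0$, the admissible $m$ form a residue class modulo $N_0$, so $\eta\le N_0/2$.

In the coordinates $(\rho,\zeta)$, the condition $e_1(h,\zeta)+m\rho\equiv e_2(h,-\zeta)$ reads

$$\eta\,(\rho-\rho_*)+(w_1+w_2)\zeta+O\big((\rho-\rho_*)^2+\zeta^2\big)=0 ,$$

with $w_i$ evaluated at $\rho_*$. For $\rho$ slightly below $\rho_*$ it has the solution

$$\zeta_0=\frac{\eta\,(\rho_*-\rho)}{w_1+w_2}\,\big(1+o(1)\big)>0 .$$

Take reduced fractions $\rho=P/N$ increasing to $\rho_*$. If $\rho_*$ is irrational, choose them with $\rho_*-P/N<N^{-2}$. If it is rational, choose them with $\rho_*-P/N=1/(NN_0)$. The $i$-th hole has length $2w_i\zeta_0(1+o(1))$. In both cases,

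$$\limsup\, N\cdot(\text{length of hole }i)\le\frac{w_i}{w_1+w_2}<1 .$$

The orbit through the right edge of hole 1 is spaced by $1/N$ and passes through the left edge of hole 2. Hence it is doubly tangent with a fixed positive clearance. Its delay $m$ is fixed, so $m\zeta_0\to0$. Proposition 4.2 gives chaotic energies in the chosen interval.

**Conclusion.** In both cases $\zeta_0\to0$. So for each $n$, the energies with a horseshoe on the levels $\zeta<1/n$ contain an open dense subset of $I_0$, which has full measure if $K=1$. Intersect over $n$ and exhaust $I$ by compact intervals. ∎

## 5 Impacts with an analytic wall

### 5.1 Proof of Theorem 1

Let $b(u)$ be the analytic function with $b(0)=q_{2c}$, $b'(0)>0$ and $V_2(b(u))=V_2(q_{2c})+u^2$. The oscillation of energy $V_2(q_{2c})+u^2$, $u>0$, covers $[b(-u),b(u)]$. It spends the time

$$T^+(u)=\sqrt2\int_0^{\pi/2}b'(u\sin\vartheta)\,d\vartheta$$

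in $q_2>q_{2c}$. The function $T^+$ is analytic near $u=0$, and $T_2=T^+(u)+T^+(-u)$.

As $u\to0$ we have $M\to q_1^w$. By [W], for small $u$ there is a regular tangent boundary leaf with $a=M$. Its energy tends to $V^w(q_{2c})$. We show that these leaves form a tangent arc for small $u>0$, after which Theorem 5 applies. Since $Q$ is analytic and non-constant, $Q'\neq0$ in a punctured neighborhood of $q_{2c}$.

*Case 1: $Q$ has a local maximum at $q_{2c}$.* Then $M=q_1^w$, and $H_1$ is constant along the family. There are two contact points, $q_2=q_{2c}$ with $p_2$ of either sign. Both have the order of the zero of $q_1^w-Q$ at $q_{2c}$. This gives [A1], and [A2] is immediate.

The wall is not exceptional, so $T_2$ is non-constant. By analyticity, [A3] holds for small $u>0$.

If [A4] failed, there would be integers $m,l$ with $mT_1=T^+(u)+lT_2$ on an interval, and hence for all small $u$ of either sign. Adding the identities at $u$ and $-u$ gives $2mT_1=(2l+1)T_2$. Then $T_2$ is constant, a contradiction.

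*Case 2: $Q$ has no local maximum at $q_{2c}$.* Now the maximum of $Q$ on $[b(-u),b(u)]$ is attained only at endpoints. The analytic function $Q(b(u))-Q(b(-u))$ either has a fixed sign for small $u>0$ or vanishes identically. Accordingly there are one or two contact points. They are turning points of the second oscillator, at which $Q'V_2'>0$. So [A1] holds with $k=1$.

Let $b=b(\pm u)$ be a contact point. The energy of the leaf is $V^w(b)$. This is non-constant, because $V^w$ is analytic and tends to infinity. The frequency ratio is (3) evaluated at $b$, which is non-constant by assumption. Both are analytic in $u$ near $0$, so [A2] and [A3] hold for small $u>0$. If $K=2$ then $\xi=1/2$, and [A4] follows from [A3].

*Proof of (a).* The first kind of exceptional wall is excluded, since $T_2$ is non-constant. In Case 2, move $q_2$ away from $q_{2c}$ on a side where $Q$ increases. Then $V_2$ increases and $V_1(Q)$ decreases. The two periods change in opposite directions, so (3) is non-constant.

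Conversely, a perpendicular wall preserves $H_1$ and $H_2$. A horseshoe has a dense orbit, so it would lie in one of their common level sets and would give infinitely many isolated periodic orbits there. But a periodic orbit on which both oscillators move is not isolated, since their relative phase can be shifted. Only finitely many orbits of the level set have one oscillator at rest and are periodic. So there is no horseshoe.

*Proof of (b).* An exceptional wall satisfies $T_1(V_1(Q(q_2)))=\rho_*T_2(V_2(q_2))$, where $\rho_*$ is determined by $q_1^w$. If $T_1$ is constant, there is no such wall. Otherwise $T_1\circ V_1$ is locally injective on each side of $q_1^w$. For $q_2$ slightly above $q_{2c}$, the value $Q(q_2)$ stays on one side of $q_1^w$. This leaves at most two germs, and hence at most two analytic walls. ∎

### 5.2 Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Reflecting $q_2$ if necessary, assume $Q'>0$. Let $q_{1c}$ be the minimizer of $V_1$, and consider the interval

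$$J=\{b>q_{2c}:\ Q(b)<q_{1c}\}.$$

For $b\in J$, the leaf with $H_1=V_1(Q(b))$ and $H_2=V_2(b)$ is a tangent boundary leaf with $K=k=1$. Its energy $V^w(b)$ and its frequency ratio (3) are analytic and non-constant on $J$. After removing a discrete set, $J$ splits into tangent arcs. By Theorem 5, almost every energy in $V^w(J)$ is chaotic.

The leaves of an energy surface form a path, ending at the two normal modes, along which $\delta$ is continuous. If the surface has both impacting and non-impacting leaves, then $\delta$ vanishes somewhere on this path. So its energy belongs to $V^w(J)$, or is the value of $V^w$ at an endpoint of $J$.

It remains to check the assertion about the twist. The derivative of $V^w$ is negative at $q_{2c}$. At the other end of $J$, either this derivative is positive or $V^w\to\infty$. So $V^w$ has a critical point $b\in J$. There the curve $(V_1(Q(b)),V_2(b))$ is tangent to a line of constant energy. The derivative of (3) at $b$ thus equals $V_2'(b)\,\partial\rho/\partial H_2|_H$. If the twist is non-zero, the wall is not exceptional. ∎

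**Proof of Theorem 3.** Repeat the preceding argument on the intervals

$$J_1=\big(q_{2c},\,(q_{1s}-1)\tan\alpha\big),\qquad J_2=\big(q_{1s}\tan\alpha,\,(q_{1s}+1)\tan\alpha\big).$$

On both, $V_1'(Q(b))<0$. The orbit of $H_1$ through $(Q(b),0)$ is closed, except at the separatrix point $Q(b)=q_{1s}-\sqrt2$.

The period $T_2$ is constant. On each family of closed orbits, $T_1$ is analytic and diverges at the separatrix, so it is non-constant. Hence almost every energy in $V^w(J_1)\cup V^w(J_2)$ is chaotic.

To the left of $J_1$, both terms of $V^w$ are at least their values at the left endpoint. The same holds to the right of $J_1$ with the right endpoint. So $V^w$ attains its minimum on the closure of $J_1$. The stated ranges follow from the intermediate value theorem. ∎

### 5.3 Proof of Theorem 4

For a perpendicular wall, $H_2$ is such an integral. Conversely, let $\Psi$ be an analytic integral and suppose that $Q$ is not constant.

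By [W], the leaves with $H_1$ slightly below $V_1(q_1^w)$ and $H_2$ sufficiently close to $V_2(q_{2c})$ do not reach the wall. Since $\rho$ is analytic and non-constant, a dense set of them carries dense orbits. So $\Psi$ is constant on each of these leaves. By analytic continuation, $d\Psi\wedge dH_1\wedge dH_2\equiv0$.

Near any point with $p_1p_2\ne0$, the function $\Psi$ therefore depends only on $(H_1,H_2)$. Write $d\Psi=\Psi_1dH_1+\Psi_2dH_2$.

Consider the tangent states on the wall, $p=p_2\,(Q',1)$, with $Q'p_2\ne0$. Invariance under reflection gives

$$0=\nabla g\cdot\nabla_p\Psi=Q'p_2\,(\Psi_1-\Psi_2).$$

So $\Psi_1=\Psi_2$ at these states. With $y=p_2^2/2$, they have

$$H_1=Q'^2y+V_1(Q),\qquad H_2=y+V_2 ,$$

and

$$\det\frac{\partial(H_1,H_2)}{\partial(q_2,y)}=Q'\,\big(2Q''y+V_1'(Q)-Q'V_2'\big).$$

If this determinant vanished identically, we would have $V_1'(Q)\equiv Q'V_2'$. At $q_{2c}$ this contradicts [W].

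Hence near some tangent state, the tangent states cover an open set of values $(H_1,H_2)$. It follows that $\Psi_1=\Psi_2$ on an open set of phase space. Then $d\Psi\wedge dH=0$ there, and everywhere by analyticity. ∎

## 6 Discussion

The perpendicular walls of [1] are rigid. Under [W] and for anharmonic potentials, they are the only analytic walls with a second analytic integral (Theorem 4), and all other non-exceptional walls produce horseshoes (Theorem 1). The mechanism is local in phase space and does not depend on the size of the deformation. For this reason it applies at almost every energy in Theorems 2 and 3. By openness, on a bounded part of those energy ranges, the measure of the non-chaotic energies tends to zero with the coupling $\epsilon_r$.

**Future directions and open problems.**

**Exceptional walls.** When the frequency ratio is constant along the tangent boundary leaves, Theorem 4 excludes analytic integrals but no horseshoe is obtained. For the Duffing-center potential with [W], this leaves the walls with a local maximum at $q_{2c}$.

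**Other configurations.** Theorem 5 needs a torus that touches the wall. It gives no information on energy surfaces without non-impacting leaves. With two contact points it gives an open dense set of energies, and full measure is not proved.

**Size of the chaotic set.** The horseshoes consist of transverse impacts and stay away from the tangent set, but they are Cantor sets. Whether the metric entropy is positive remains open, as does the question in [1] about the last invariant torus of transverse impacts.
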